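\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\cat}{\mathbf}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lto}{\multimap}
\newcommand{\sa}[1]{\langle #1\rangle}
\newcommand{\letin}[3]{\mathsf{let}\ #1 = #2\ \mathsf{in}\ #3}
\newcommand{\val}{\mathrm{val}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\Lin}{\cat{Lin}}

\begin{document}

\title{Full Abstraction for Markov Kernels and Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Azevedo de Amorim's calculus MK+LL joins a first-order language of Markov kernels to a linear $\lambda$-calculus. It is interpreted by any lax monoidal functor from a Markov category to a model of linear logic, and a faithful functor reflects equality of first-order programs.

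We determine which of these models are fully abstract at all types. For kernels between arbitrary nonempty measurable spaces, a model is fully abstract if and only if its functor is faithful and it equates any two programs of unit type. This gives a complete axiomatization of contextual equivalence. The models in probabilistic coherence spaces, Banach spaces and cones all fail the condition.

We then construct a fully abstract model of linear operators whose functor is strong monoidal, full and faithful. For weakly continuous kernels between Polish spaces, and in particular for discrete probability, it remains fully abstract when samples may be shared between higher-order programs.
\end{abstract}

\section{Introduction}

A probabilistic program can be read as a Markov kernel, which takes a value to a distribution, or as a linear operator, which takes distributions to distributions. Kernels let a sample be used many times, and operators support higher-order functions. Azevedo de Amorim \cite{amorim} combined the two readings in one calculus, MK+LL, and showed that it is soundly interpreted by any lax monoidal functor $\M$ from a Markov category to a symmetric monoidal closed category.

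Soundness leaves open whether the semantics makes distinctions that no program can observe. A model is \emph{fully abstract} if two programs have the same denotation exactly when they give the same result in every context. This paper identifies the fully abstract models of MK+LL.

\subsubsection*{Models of the Calculus}

Two probabilistic models are given in \cite{amorim}. The discrete one takes values in the category $\cat{PCoh}$ of probabilistic coherence spaces \cite{pcoh}, and its functor is strong monoidal. The continuous one takes values in the category $\cat{RoBan}$ of regularly ordered Banach spaces \cite{roban}, and its functor is only lax monoidal.

Better continuous models have appeared since. Ehrhard and Geoffroy \cite{icones} embed subprobability kernels fully and faithfully in integrable cones. Azevedo de Amorim, Witzman and Kozen \cite{pbanlat} extend $\cat{PCoh}$ to a $*$-autonomous category of perfect Banach lattices.

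\subsubsection*{Program Equivalence}

The full abstraction theorem of \cite{amorim} is a first-order statement: if $\M$ is faithful, then distinct kernels stay distinct in the linear language. At higher types, faithfulness is not enough. Consider
\begin{equation}\label{eq:example}
 \lambda f.\,f\,0\qquad\text{and}\qquad\lambda f.\,f\,1
 \qquad\text{of type }(\M2\lto\M1)\lto\M1 .
\end{equation}
No context distinguishes these programs, because there is only one distribution on a one-point space. All four models above distinguish them, because each contains the coordinate functionals $\M2\to\M1$.

\subsubsection*{Our Work: One Law Suffices}

We show that this is the only obstruction. Say that a model satisfies the \emph{discard law} if any two terms of type $\M1$ in the same context have the same denotation. A faithful model with this property is fully abstract at every type. No regularity is required of the measurable spaces, and no continuity of the kernels.

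We prove the following results.
\begin{itemize}
\item[$\bullet$] Over a \emph{separating} Markov category, a class that includes discrete and measurable kernels, a model is fully abstract if and only if it is faithful and satisfies the discard law. Contextual equivalence is therefore completely axiomatized, and it reduces effectively to equality of kernels. (\S\ref{sec:sem})
\item[$\bullet$] Measurable kernels have a fully abstract model of linear operators in which $\M$ is strong monoidal, full and faithful. (\S\ref{sec:meas})
\item[$\bullet$] For weakly continuous kernels on Polish spaces, this model is fully abstract for every extension of the language by constants that it interprets. One such extension removes the restriction on sharing samples noted in \cite[\S3.3]{amorim}. (\S\ref{sec:feller})
\item[$\bullet$] Among Markov categories whose objects all have states, the separation hypothesis is necessary as well as sufficient. (\S\ref{sec:beyond})
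\end{itemize}
We do not prove the third result for discontinuous kernels. Remark~\ref{rem:limit} shows where its proof fails for them.

\section{Mathematical Preliminaries}

\subsection*{Probability Theory}

By a \emph{kernel category} we mean one of the following.
\begin{itemize}
\item The category of all Markov kernels between the members of a set of nonempty measurable spaces. Up to isomorphism, the set must contain the nonempty finite discrete spaces and be closed under binary products and disjoint unions.
\item The category $\cat{Feller}$ of nonempty Polish spaces and weakly continuous kernels, that is, kernels $k$ such that $x\mapsto\int g(y)\,k(x,dy)$ is continuous for every bounded continuous $g$ \cite{giry}.
\end{itemize}
Every set of nonempty measurable spaces is contained in a category of the first kind. Stochastic matrices between nonempty countable sets form a full subcategory of $\cat{Feller}$. In a kernel category, a morphism $X\to2=\{0,1\}$ is a measurable, respectively continuous, function $X\to[0,1]$. Such functions separate finite signed measures on $X$.

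\subsection*{Markov Categories}

A Markov category $(\cat M,\times,1)$ is a symmetric monoidal category with terminal unit and compatible commutative comonoids $(\cpy,\del)$ on its objects \cite{fritz}. Ours are essentially small. A \emph{state} of $\sigma$ is a morphism $1\to\sigma$. For states $p_i$ we write $k(p_1,\dots,p_n)$ for $k\circ(p_1\times\dots\times p_n)$. A morphism $k:\sigma_1\times\dots\times\sigma_n\to\tau$ \emph{ignores} its $j$th argument if it factors through the projection that deletes $\sigma_j$.

\begin{definition}
A Markov category is \emph{separating} if the following hold.
\begin{itemize}
\item[\rm(S0)] Every object has a state.
\item[\rm(S1)] If $k\ne k':\sigma_1\times\dots\times\sigma_n\to\tau$, then $k(p_1,\dots,p_n)\ne k'(p_1,\dots,p_n)$ for some states $p_i$.
\item[\rm(S2)] If $p\ne q$ are states of $\sigma$, and $k:\tau\to\rho$ takes at least two values on states, then $k\circ h\circ p\ne k\circ h\circ q$ for some $h:\sigma\to\tau$.
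\end{itemize}
\end{definition}

\begin{lemma}\label{lem:kernsep}
Every kernel category is separating.
\end{lemma}
\begin{proof}
Dirac measures give (S0) and (S1). For (S2), choose points $y_0,y_1$ with $k(y_0)\ne k(y_1)$, and a morphism $g:\sigma\to2$ with $\int g\,dp\ne\int g\,dq$. Put $h(x)=g(x)\delta_{y_1}+(1-g(x))\delta_{y_0}$. Then
\[
 k\circ h\circ p-k\circ h\circ q=\Big(\int g\,dp-\int g\,dq\Big)\big(k(y_1)-k(y_0)\big),
\]
which is nonzero. \qed
\end{proof}

\subsection*{Coherence for Closed Categories}

We abbreviate symmetric monoidal closed category to SMCC. A \emph{shape} is a formula built from variables and the unit $I$ by $\otimes$ and $\lto$. A formula is positive in itself, and polarity is reversed on the left of $\lto$. A shape is
\begin{itemize}
\item \emph{balanced} if each of its variables occurs once positively and once negatively;
\item \emph{constant} if it has no variables;
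\item \emph{proper} if it has no subshape $U\lto V$ with $V$ constant and $U$ not constant.
\end{itemize}
A \emph{pure term} is a term of the linear $\lambda$-calculus with $I,\otimes,\lto$ and no constants.

Let $n$ be a closed pure term of balanced shape $W$, and interpret all variables but one in an SMCC. Write $W(X,Y)$ for the object obtained by putting $X$ at the negative occurrence of that variable and $Y$ at the positive one. Write $n_X:I\to W(X,X)$ for the denotation of $n$.

\begin{theorem}[Kelly and Mac Lane \cite{km}]\label{th:km}
\begin{enumerate}
\item For every $f:X\to Y$ we have $W(X,f)\circ n_X=W(f,Y)\circ n_Y$.
\item Any two closed pure terms of the same balanced proper shape have the same denotation in every SMCC.
\end{enumerate}
\end{theorem}

In the terminology of \cite{km}, pure terms denote allowable natural transformations, and a balanced shape determines their graph.

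\section{Syntax}

\subsection{The Calculus}

Fix a Markov category $\cat M$. The language MK is its internal language, so MK types are objects and every morphism is available as a primitive. For a smaller stock of primitives, take $\cat M$ to be the Markov category they generate. The types and terms of MK+LL are
\begin{align*}
 A,B&::=\M\sigma\mid A\otimes B\mid A\lto B,\\
 t,u&::=x\mid\lambda x.\,t\mid t\,u\mid t\otimes u\mid\letin{x\otimes y}{t}{u}\mid k\sa{t_1,\dots,t_n}.
\end{align*}
Here $k\sa{t_1,\dots,t_n}$ is our notation for $\mathsf{sample}\ t_1,\dots,t_n\ \mathsf{as}\ x_1,\dots,x_n\ \mathsf{in}\ N$, where the MK term $N$ denotes $k$. The typing rules are those of the linear $\lambda$-calculus together with
\[
 \frac{k:\sigma_1\times\dots\times\sigma_n\to\tau\qquad\Gamma_i\vdash t_i:\M\sigma_i}
      {\Gamma_1,\dots,\Gamma_n\vdash k\sa{t_1,\dots,t_n}:\M\tau}\qquad(n\ge0).
\]

The grammar of \cite{amorim} also has a linear unit type, without an eliminator. All the models there identify it with $\M1$, and we read it as $\M1$. An eliminator $t;u$, for $t:\M1$, is then definable by induction on the type of $u$. At the types $\M\sigma$, $A\lto B$ and $A\otimes B$ it is, respectively,
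\[
 \pi_2\sa{t,u},\qquad\lambda a.\,(t;u\,a),\qquad\letin{a\otimes b}{u}{(t;a)\otimes b}.
\]
In particular, an unused variable $y:\M\sigma$ can be \emph{dropped} by writing $\del\sa y;u$.

\subsection{Contextual Equivalence}

A closed term $t:\M\sigma$ computes a state $\val(t)$ of $\sigma$. To define it, evaluate $t$ in sets: $\M\sigma$ is the set of states of $\sigma$, tensors are pairs, arrows are functions, and $k\sa{-}$ sends $(p_1,\dots,p_n)$ to $k(p_1,\dots,p_n)$. We call this interpretation the \emph{state model}. Lemma~\ref{lem:adequacy} shows that every model computes the same value.

\begin{definition}
Closed terms $t,u:T$ are \emph{contextually equivalent}, written $t\approx u$, if $\val(c\{t/x\})=\val(c\{u/x\})$ for every term $x:T\vdash c:\M\rho$. Open terms are equivalent if their $\lambda$-closures are.
\end{definition}

This covers one-hole contexts $C$ that bind variables $y_1,\dots,y_n$, by taking $c=C[x\,y_1\cdots y_n]$. Terms that are equal in the state model are contextually equivalent.

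\section{Categorical Semantics}\label{sec:sem}

A \emph{model} is an SMCC $\cat C$ with a lax symmetric monoidal functor $(\M,\mu,\epsilon):\cat M\to\cat C$ such that $\epsilon:I\to\M1$ is invertible. Symmetry and invertibility of $\epsilon$ hold in all the examples of \cite{amorim}. For $k:\sigma_1\times\dots\times\sigma_n\to\tau$ put
\[
 \hat k=\M k\circ\mu:\M\sigma_1\otimes\dots\otimes\M\sigma_n\to\M\tau,
\]
with $\epsilon$ in place of $\mu$ if $n=0$. Then $\sem{k\sa{t_1,\dots,t_n}}=\hat k\circ(\sem{t_1}\otimes\dots\otimes\sem{t_n})$. The operation $k\mapsto\hat k$ respects identities and permutations of arguments, and
\begin{equation}\label{eq:hat}
 \hat k\circ(\hat l_1\otimes\dots\otimes\hat l_n)=\big(k\circ(l_1\times\dots\times l_n)\big)^{\wedge}.
\end{equation}
A model is \emph{faithful} if $\M$ is faithful, and \emph{affine} if $I$ is terminal. Affine models satisfy the discard law, and the state model is affine.

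\begin{theorem}[Full abstraction]\label{th:main}
Let $\cat M$ be separating. A model of MK+LL is fully abstract if and only if it is faithful and satisfies the discard law.
\end{theorem}

That equal denotations give equivalent programs is the easy part, and it holds over every Markov category.

\begin{lemma}\label{lem:adequacy}
In every model, a closed term $t:\M\sigma$ denotes $\widehat{\val(t)}$. In a faithful model, $\sem t=\sem u$ implies $t\approx u$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}. \qed
\end{proof}

For the converse we write a program as a pure term decorated with kernels, and remove everything that cannot affect its result. We then show that a context can observe any difference that remains. For the rest of this section $\cat M$ is separating.

\subsection{Presentations}

Fix a type $T$. Subformulas always mean occurrences in $T$. The \emph{leaves} of $T$ are its subformulas of the form $\M\sigma$, and $\sigma_i$ is the MK type at the leaf $i$. The \emph{heads} of a subformula are defined by
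\[
 H(i)=\{i\},\qquad H(A\otimes B)=H(A)\cup H(B),\qquad H(A\lto B)=H(B).
\]
A \emph{call} is an edge $i\to j$ with $i\in H(U)$ and $j\in H(V)$ for some negative subformula $U\lto V$. It goes from a positive leaf to a negative leaf. Calls record how a function supplied by the context may pass information from its argument to its result.

\begin{definition}
A \emph{presentation} $(S,k,n)$ on $T$ consists of the following data.
\begin{enumerate}
\item Pairwise disjoint sets $S_i$ of negative leaves, one for each positive leaf $i$. Their members are called \emph{used}. The graph formed by the calls and the edges $j\to i$, for $j\in S_i$, must be acyclic.
\item Morphisms $k_i:\prod_{j\in S_i}\sigma_j\to\sigma_i$, with the factors ordered from left to right.
\item A closed pure term $n$ of shape $W$. Here $W$ is the balanced shape obtained from $T$ by replacing each used leaf $j$ by a variable $\alpha_j$, each other negative leaf by $I$, and each positive leaf $i$ by $\bigotimes_{j\in S_i}\alpha_j$.
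\end{enumerate}
\end{definition}

In an affine model, interpret $\alpha_j$ as $\M\sigma_j$. Apply $T$, as a functor of mixed variance, to $\hat k_i$ at the positive leaves, to identities at the used leaves, and to the unique maps $\M\sigma_j\to I$ at the other leaves. This gives a morphism $T[k]:\sem W\to\sem T$. The \emph{denotation} of the presentation is $T[k]\circ\sem n$. It is a presentation \emph{of} a closed term $t$ if this equals $\sem t$ in every affine model.

\begin{lemma}\label{lem:exists}
Every closed term has a presentation.
\end{lemma}
\begin{proof}
It is read off from a cut-free derivation; see Appendix~\ref{app:proofs}. \qed
\end{proof}

A presentation is \emph{reduced} if no $k_i$ ignores an argument and $W$ is proper.

\begin{lemma}\label{lem:reduce}
Every closed term has a reduced presentation.
\end{lemma}
\begin{proof}
Take a presentation, a leaf $j\in S_i$ and a state $p$ of $\sigma_j$. Form a new presentation by removing $j$ from $S_i$, supplying $p$ as the corresponding argument of $k_i$, and substituting $I$ for $\alpha_j$ in $n$. A unitor removes the extra factor $I$ at $i$. The graph only loses an edge, so it stays acyclic.

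In an affine model let $X=\M\sigma_j$, let $d:X\to I$ be the unique map, and put $e=\hat p\circ d=\M(p\circ\del)$. Apply Theorem~\ref{th:km}(1) to the variable $\alpha_j$, first with $d$ and then with $e$. The new denotation is
\begin{equation}\label{eq:prune}
\begin{split}
 T[k]\circ W(X,\hat p)\circ W(d,I)\circ n_I&=T[k]\circ W(X,e)\circ n_X\\
 &=T[k]\circ W(e,X)\circ n_X .
\end{split}
\end{equation}
This equals the old denotation in each of the following cases.
\begin{itemize}
\item If $k_i$ ignores $j$, then $T[k]\circ W(X,e)=T[k]$ by \eqref{eq:hat}.
\item Suppose that $\alpha_j$ occurs in a subshape $U\lto V$ with $V$ constant. Then $\sem V$ is terminal, and so is $\sem{U\lto V}$. The action of $e$ at that occurrence is therefore the identity. Hence one of $W(X,e)$ and $W(e,X)$ in \eqref{eq:prune} is the identity.
\end{itemize}
If the presentation is not reduced, one of these cases applies to some $j$. Each step decreases the number of used leaves, so the process terminates. \qed
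\end{proof}

Call a positive leaf \emph{visible} if the graph has a path, possibly empty, from it to a head of $T$.

\begin{lemma}\label{lem:invisible}
Let $i$ be an invisible positive leaf of a reduced presentation. Then $S_i=\emptyset$, and the denotation in an affine model does not depend on $k_i$.
\end{lemma}
\begin{proof}
Since $W$ is proper, a subformula whose heads all have constant shape has constant shape itself. This follows by induction on the subformula.

We now use induction on the length of the longest path from $i$. As $i$ is not a head of $T$, it is a head of $U$ for some negative subformula $U\lto V$. Suppose a head $j$ of $V$ belonged to some $S_{i'}$. The path $i\to j\to i'$ would make $i'$ invisible, and the induction hypothesis would give $S_{i'}=\emptyset$. So no head of $V$ is used, and $U\lto V$ has constant shape. In particular $S_i=\emptyset$.

The morphism $T[k]$ depends on $k_i$ only through its component at this negative subformula. That component is a morphism into the denotation of a constant shape, which is terminal. \qed
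\end{proof}

\subsection{Observing a Presentation}

We compute observations in the state model. A \emph{valuation} $v$ assigns a state of $\sigma_l$ to each leaf $l$. It determines a subset $v[A]\subseteq\sem A$ for each subformula:
\begin{gather*}
 v[l]=\{v(l)\},\qquad v[A\otimes B]=v[A]\times v[B],\\
 v[A\lto B]=\{f\mid f(v[A])\subseteq v[B]\}.
\end{gather*}

\begin{lemma}\label{lem:valuation}
Let $(S,k,n)$ be a presentation of $t$. If $v(i)=k_i\big((v(j))_{j\in S_i}\big)$ for every positive leaf $i$, then $\sem t\in v[T]$ in the state model.
\end{lemma}
\begin{proof}
Define predicates on shapes in the same way, starting from $\{v(j)\}$ at $\alpha_j$ and the whole singleton at $I$. Pure terms preserve these predicates, by the fundamental lemma of logical relations, so $\sem n\in v[W]$. The maps that $T[k]$ applies at the leaves preserve the predicates, and hence so does $T[k]$. \qed
\end{proof}

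A \emph{plan} assigns to each negative leaf $j$ either a state $p_j$, or a call $s(j)\to j$ together with a morphism $h_j:\sigma_{s(j)}\to\sigma_j$. The partial function $s$ must be injective. A valuation \emph{obeys} the plan if $v(j)=p_j$ in the first case and $v(j)=h_j\circ v(s(j))$ in the second.

\begin{lemma}\label{lem:plan}
For every plan and every head $i$ of $T$ there is a term $x:T\vdash c:\M\sigma_i$ with the following property. For every valuation $v$ that obeys the plan, $c$ sends every element of $v[T]$ to $v(i)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}. \qed
\end{proof}

\begin{lemma}\label{lem:separate}
Let $(S,k,n)$ and $(S',k',n')$ be reduced presentations of terms $t\approx t'$. If $i$ is visible in either of them, then $S_i=S'_i$ and $k_i=k'_i$.
\end{lemma}
\begin{proof}
Call a positive leaf $i$ \emph{common} if $S_i=S'_i$ and $k_i=k'_i$. Suppose that some leaf is visible, say in the first presentation, and is not common. Take a path from it to a head of $T$, and let $i_0$ be the last positive leaf on the path that is not common. The rest of the path is
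\[
 i_0\to j_1\to i_1\to\dots\to j_m\to i_m\qquad(m\ge0),
\]
where $i_1,\dots,i_m$ are common. Its vertices are distinct, by acyclicity. Hence the sets $R=S_{i_0}\cup S'_{i_0}$ and $S_{i_1},\dots,S_{i_m}$ are pairwise disjoint. We define a plan on each of them in turn.

Use projections to regard $k_{i_0}$ and $k'_{i_0}$ as morphisms on $\prod_{j\in R}\sigma_j$. These morphisms are distinct. This is immediate if $S_{i_0}=S'_{i_0}$. Otherwise some $j\in R$ is ignored by one of them and not by the other, because the presentations are reduced and projections have sections by (S0). By (S1) there are states $p_j$, for $j\in R$, on which they take values $q_0\ne q'_0$.

Let $1\le r\le m$, and suppose that states $q_{r-1}\ne q'_{r-1}$ have been defined. The morphism $k_{i_r}$ does not ignore $j_r$, so it differs from the morphism that replaces this argument by a fixed state. By (S1), we can supply states $p_j$ for its other arguments so that the resulting morphism $l_r:\sigma_{j_r}\to\sigma_{i_r}$ takes at least two values on states. By (S2), there is $h_{j_r}:\sigma_{i_{r-1}}\to\sigma_{j_r}$ such that
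\[
 q_r:=l_r\circ h_{j_r}\circ q_{r-1}\quad\text{and}\quad q'_r:=l_r\circ h_{j_r}\circ q'_{r-1}
\]
are distinct. Put $s(j_r)=i_{r-1}$.

Assign arbitrary states $p_j$ to the remaining negative leaves. Let $c$ be the term that Lemma~\ref{lem:plan} gives for this plan and the head $i_m$.

Define $v(j_r)=h_{j_r}\circ q_{r-1}$, and $v(j)=p_j$ at the other negative leaves. Extend $v$ to the positive leaves by the equations of Lemma~\ref{lem:valuation}. Then $v(i_r)=q_r$ for all $r$, so $v$ obeys the plan. Lemmas~\ref{lem:valuation} and~\ref{lem:plan} give $\val(c\{t/x\})=q_m$. The same argument for the second presentation gives $\val(c\{t'/x\})=q'_m$. This contradicts $t\approx t'$. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{th:complete}
For closed terms $t,t':T$ with reduced presentations $(S,k,n)$ and $(S',k',n')$, the following are equivalent.
\begin{enumerate}
\item $t\approx t'$.
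\item $S_i=S'_i$ and $k_i=k'_i$ for every leaf $i$ visible in either presentation.
\item $\sem t=\sem{t'}$ in every affine model.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:separate} says that (1) implies (2). The state model is affine, so (3) implies (1).

Assume (2). At a leaf $i$ that is invisible in both presentations, Lemma~\ref{lem:invisible} gives $S_i=S'_i=\emptyset$ and lets us replace $k_i$ by $k'_i$. After these replacements $S=S'$ and $k=k'$. The terms $n$ and $n'$ have the same balanced proper shape, so $\sem n=\sem{n'}$ by Theorem~\ref{th:km}(2). This gives (3). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Suppose the model is fully abstract. Two terms of type $\M1$ in the same context are equal in the state model, so they are equivalent. This gives the discard law. If $\M k=\M k'$, then $k\sa x\approx k'\sa x$. Hence $k$ and $k'$ agree on states, and $k=k'$ by (S1).

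Conversely, suppose the model $\cat C$ is faithful and satisfies the discard law. By Lemma~\ref{lem:adequacy} and currying, it remains to show that equivalent closed terms have equal denotations.

Let $\cat D$ have the types as objects, and the denotations in $\cat C$ of terms $x:A\vdash u:B$ as morphisms $A\to B$. By induction on $A$, the eliminator $z;a$ denotes the unitor composed with $\epsilon^{-1}\otimes\id_A$. Its inverse is definable, as are the associators, symmetries, evaluation, currying, $\mu$ and the maps $\M k$. So $\cat D$ is a model with unit $\M1$, and it gives terms the same denotations as $\cat C$, up to $\epsilon$.

Lemma~\ref{lem:plan}, followed by $\del$, gives a morphism from each object of $\cat D$ to $\M1$. The discard law makes it unique. Thus $\cat D$ is affine, and Theorem~\ref{th:complete} applies. \qed
\end{proof}

By Theorem~\ref{th:complete}, the equations of a model with terminal unit axiomatize contextual equivalence. The constructions in Lemmas~\ref{lem:exists} and~\ref{lem:reduce} are effective, and ignoring an argument is a single equation between MK terms. Condition (2) therefore gives the following.

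\begin{corollary}
Given a state of each MK type and a decision procedure for equality of MK terms in $\cat M$, contextual equivalence is decidable at all types.
\end{corollary}

\section{Concrete Models}

The terms \eqref{eq:example} show that the four models in the introduction violate the discard law. We now construct a model of linear operators that satisfies it.

\subsection{Measurable Kernels}\label{sec:meas}

Let $\cat K$ be a kernel category, and let $F$ be a presheaf on $\cat K$. We call the elements of $F(1)$ \emph{points} and the elements of $F(X)$ \emph{families}. For $a\in F(X)$ and $k:Z\to X$, write $a\cdot k\in F(Z)$ for the action of $k$, and $a(x)$ for the point $a\cdot\delta_x$. Put $\M X=\cat K(-,X)$.

We use two theorems of Day.
\begin{itemize}
\item The presheaves on a small symmetric monoidal category form an SMCC, and the Yoneda embedding $\M$ is strong symmetric monoidal \cite{day70}. We have $(F\lto G)(X)=\mathrm{Nat}(F,G(X\times-))$. Every element of $(F\otimes G)(Z)$ has the form $(a\otimes b)\cdot k$, with $a\in F(X)$, $b\in G(Y)$ and $k:Z\to X\times Y$.
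\item Suppose that a full replete reflective subcategory of an SMCC contains $F\lto G$ whenever it contains $G$. Then it is an SMCC with the same internal hom, its tensor is the reflection of the tensor, and the reflector is strong symmetric monoidal \cite{day72}.
\end{itemize}

A \emph{test} of $F$ is a morphism $\varphi:F\to\M2$. It assigns a number in $[0,1]$ to each point. By naturality it sends a family $a$ to the function $x\mapsto\varphi(a(x))$, and
\begin{equation}\label{eq:integral}
 \varphi\big((a\cdot k)(z)\big)=\int\varphi(a(x))\,k(z,dx).
\end{equation}
Call $F$ \emph{extensional} if its tests are jointly injective on each $F(X)$. In that case a family is determined by its values, and \eqref{eq:integral} says that kernels act by weak integration.

\begin{definition}
The category $\Lin(\cat K)$ is the full subcategory of extensional presheaves $F$ that have a point and admit \emph{gluing}: any $a\in F(X)$ and $a'\in F(X')$ are the restrictions of some family in $F(X+X')$.
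\end{definition}

\begin{theorem}\label{th:model}
For every kernel category $\cat K$, the category $\Lin(\cat K)$ is an SMCC with terminal unit. The functor $\M:\cat K\to\Lin(\cat K)$ is strong monoidal, full and faithful, and it is a fully abstract model of MK+LL.
\end{theorem}
\begin{proof}
The extensional presheaves are the subobjects of powers of $\M2$. They form a reflective subcategory, whose reflector identifies families on which all tests agree. They include the representables, because morphisms to $2$ separate measures.

An element $\alpha$ of $(F\lto\M2)(X)$ satisfies $\alpha(a)(x,z)=\alpha(a(z))(x)$. It is thus determined by evaluation at the points of $F$, so $F\lto\M2$ is extensional. The functor $F\lto-$ preserves products and monomorphisms, so it preserves extensionality. By Day's theorems, the extensional presheaves form an SMCC in which $\M$ is strong monoidal. Its unit $\M1$ is terminal.

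Representables lie in $\Lin(\cat K)$. We show that $\Lin(\cat K)$ is closed under $\otimes$ and $\lto$. If $F$ and $G$ have points, so do $F\otimes G$ and $F\lto G$. Gluing for $F\lto G$ follows from the natural bijection
\[
 G((X+X')\times Z)\cong G(X\times Z)\times G(X'\times Z).
\]
To glue $(a\otimes b)\cdot k$ with $(a'\otimes b')\cdot k'$, glue $a$ with $a'$ and $b$ with $b'$. Then act by the kernel $Z+Z'\to(X+X')\times(Y+Y')$ induced by $k$ and $k'$.

Finally, $\M$ is full and faithful by the Yoneda lemma. Full abstraction follows from Lemma~\ref{lem:kernsep} and Theorem~\ref{th:main}. \qed
\end{proof}

The morphisms of this model are linear operators. Embed the points of $F$ in $\R^{\mathrm{Tests}(F)}$, and let $V_F$ be their span. By gluing and \eqref{eq:integral}, the points form a convex set. Each test is a linear functional on $V_F$, and the constant test $1$ is the \emph{mass} functional $m$.

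A morphism $f:F\to G$ acts on points as the restriction of the linear map $(v_\varphi)_\varphi\mapsto(v_{\psi\circ f})_\psi$. It thus induces a mass-preserving operator $V_F\to V_G$, and this operator determines $f$. The space $V_{\M X}$ consists of the finite signed measures on $X$, and $\M k$ induces $\nu\mapsto\int k\,d\nu$. At first order we therefore recover the operators of the continuous model of \cite{amorim}.

\subsection{Sharing Samples}\label{sec:feller}

As observed in \cite[\S3.3]{amorim}, MK+LL cannot pass one sample to two functions that it receives as arguments. Since our functor is strong monoidal, we can add a constant
\[
 \spl:\M(\sigma\times\tau)\lto\M\sigma\otimes\M\tau,
\]
interpreted by $\mu^{-1}$. It preserves correlations between the components.

\begin{example}
The program asked for in \cite{amorim} draws one sample, gives it to two kernels and adds their results. It can now be written as
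\[
 \lambda f.\,\lambda g.\,\lambda z.\ \letin{x\otimes y}{\spl\,(\cpy\sa z)}{\mathsf{add}\sa{f\,x,\ g\,y}}.
\]
\end{example}

More generally, an \emph{extension} of MK+LL adds any set of constants, each interpreted by a point of its type in $\Lin(\cat K)$. A closed term of type $\M\sigma$ denotes a distribution on $\sigma$. We take this as its value, and define contextual equivalence as before. For $\spl$ the value is the same in every strong monoidal model, since eliminating the cuts on formulas that contain $\lto$ leaves a composite of kernels.

\begin{theorem}\label{th:feller}
In $\Lin(\cat{Feller})$, distinct points of any type are separated by a test definable in MK+LL. Hence this model is fully abstract for every extension of MK+LL, and in particular for the extension by $\spl$. Both statements remain true if the MK types of the language are restricted to countable discrete spaces.
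\end{theorem}

We first treat \emph{finite types}, whose leaves are all finite spaces, and then approximate.

\begin{lemma}\label{lem:finite}
If $T$ is a finite type, then $V_{\sem T}$ is finite-dimensional, and its dual is spanned by tests definable in MK+LL using only finite spaces.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}. \qed
\end{proof}

Let $\overline\nat=\{1,2,\dots,\infty\}$ be the one-point compactification, and let $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{lem:approx}
For each object $X$ of $\cat{Feller}$ there is a morphism $r:\overline\nat\times X\to X$ such that $r(\infty,-)$ is the identity and $r(n,-)$ factors through $[n]$ for $n<\infty$.
\end{lemma}
\begin{proof}
Fix a compatible metric $d$ and a dense sequence $(q_i)$. Put $r(\infty,x)=\delta_x$ and
\[
 r(n,x)=\frac{\sum_{i\le n}e^{-n\,d(x,q_i)}\,\delta_{q_i}}{\sum_{i\le n}e^{-n\,d(x,q_i)}}.
\]
The weights are continuous in $x$, so only continuity at $(\infty,x)$ needs proof. Given $\eta>0$, choose $i_0$ with $d(x,q_{i_0})<\eta$. Let $i_0\le n<\infty$ and $d(x,x')<\eta$. The denominator of $r(n,x')$ is at least $e^{-2n\eta}$, and each term with $d(x,q_i)\ge4\eta$ has weight at most $e^{-3n\eta}$. So $r(n,x')$ gives mass at most $ne^{-n\eta}$ to the complement of the ball of radius $4\eta$ about $x$. Hence $r(n,x')\to\delta_x$ weakly as $(n,x')\to(\infty,x)$. \qed
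\end{proof}

\begin{proof}[of Theorem~\ref{th:feller}]
We define a morphism $R_T:\M\overline\nat\otimes\sem T\to\sem T$ by induction on $T$, and write $R_T(n)$ for its restriction along $\delta_n$. At a leaf, take $\hat r$ from Lemma~\ref{lem:approx}. At a compound type, duplicate the parameter using $\mu^{-1}\circ\M\cpy$, which sends $\delta_n$ to $\delta_n\otimes\delta_n$. This gives morphisms with
\[
 R_{A\otimes B}(n)=R_A(n)\otimes R_B(n),\qquad R_{A\lto B}(n)=R_A(n)\lto R_B(n).
\]
In particular $R_T(\infty)=\id$.

For $n<\infty$, let $T_n$ be $T$ with every leaf replaced by $\M[n]$. Then $R_T(n)=w_T\circ u_T$ for maps $u_T:\sem T\to\sem{T_n}$ and $w_T:\sem{T_n}\to\sem T$ that are definable in MK+LL. At leaves they come from Lemma~\ref{lem:approx}. At tensors they are tensors, and at arrows they are $u_{A\lto B}=w_A\lto u_B$ and $w_{A\lto B}=u_A\lto w_B$.

Let $a\ne b$ be points of $\sem T$. By extensionality there is a test $\psi$, not necessarily definable, with $\psi(a)\ne\psi(b)$. The composite $\psi\circ R_T\circ(\id\otimes a)$ is a morphism $\M\overline\nat\to\M2$. Since $\M$ is full, it is a weakly continuous kernel. Therefore $\psi(R_T(n)a)\to\psi(a)$, and likewise for $b$.

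For large $n$ it follows that $u_T(a)\ne u_T(b)$. Lemma~\ref{lem:finite} gives a definable test $\varphi$ that separates these two points, and $\varphi\circ u_T$ separates $a$ and $b$. This test uses only finite spaces and the spaces that occur in $T$.

In any extension, terms with different denotations are thus distinguished by a context. Terms with equal denotations are equivalent by compositionality. \qed
\end{proof}

\begin{remark}\label{rem:limit}
The first assertion of Theorem~\ref{th:feller} is false for measurable kernels. Let $U=[0,1]$ and $T=\M U\otimes(\M U\lto\M U\lto\M2)$. Let $f_z$ test whether both of its arguments equal $z$, and let $f$ always return $0$. Consider the points $\int\delta_z\otimes f_z\,dz$ and $\int\delta_z\otimes f\,dz$.

A context with $\spl$ separates them, by copying the first component to both arguments. In a cut-free context without $\spl$, one of the two arguments is a fixed state $p$. Such a context agrees on the two integrands unless $z$ is an atom of $p$, so it agrees on the integrals. We do not know whether $\Lin(\cat K)$ is fully abstract for the language with $\spl$ when $\cat K$ consists of all kernels between nonempty standard Borel spaces.
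\end{remark}

\section{Beyond Probability}\label{sec:beyond}

Theorem~\ref{th:main} also applies to the monadic models of \cite[\S6]{amorim}. Let $P$ be a commutative monad on sets with $P1\cong1$. Let $\cat M$ be its Kleisli category, restricted to a set of nonempty sets closed under finite products. The inclusion of $\cat M$ in the Eilenberg--Moore category is a faithful affine model, and points witness (S0) and (S1). So this model is fully abstract whenever (S2) holds.

\begin{example}
Let $P$ be the nonempty powerset monad. In (S2) we may assume that there are $x\in p\setminus q$ and $y_0,y_1$ with $k(y_1)\not\subseteq k(y_0)$. Let $h$ send $x$ to $\{y_1\}$ and every other point to $\{y_0\}$. Then $k\circ h\circ q=k(y_0)$, whereas $k\circ h\circ p$ contains $k(y_1)$. The Eilenberg--Moore model of total nondeterminism is therefore fully abstract.
\end{example}

Not every Markov category with states is separating. In the product of two kernel categories, (S2) fails for $\sigma=(2,1)$, $\tau=(1,2)$ and $k=\id$. The next theorem shows that (S1) and (S2) cannot be weakened in Theorem~\ref{th:main}.

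\begin{theorem}
Let $\cat M$ be a Markov category in which every object has a state. Then every faithful affine model is fully abstract if and only if $\cat M$ is separating.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, note that the presheaves on $\cat M$ form a faithful affine model whose functor is strong monoidal.

Suppose (S1) fails for $k\ne k'$. The terms $k\sa{x_1,\dots,x_n}$ and $k'\sa{x_1,\dots,x_n}$ are equal in the state model, so they are equivalent. The presheaf model distinguishes them, and is not fully abstract.

Suppose (S1) holds and (S2) fails for $p,q,k$. Consider the terms $k\sa{f\,p\sa{}}$ and $k\sa{f\,q\sa{}}$, where $f:\M\sigma\lto\M\tau$. In the presheaf model they send $h:X\times\sigma\to\tau$ to $k\circ h\circ(\id\times p)$ and $k\circ h\circ(\id\times q)$. These morphisms agree on every state of $X$, by the failure of (S2), so they are equal by (S1). The terms are therefore equivalent, by Lemma~\ref{lem:adequacy}.

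The state model distinguishes the terms, because a function may send $p$ and $q$ to any two states of $\tau$. This model is affine, and it is faithful by (S1), but it is not fully abstract. \qed
\end{proof}

\section{Related Work}

\subsubsection*{Semantics of Probabilistic Programming}

The calculus and its semantics are due to Azevedo de Amorim \cite{amorim}. Azevedo de Amorim and Hsu \cite{ini} study a related two-level language, and prove that its tensor enforces independence. The use of weak integration to obtain a full embedding of kernels comes from Ehrhard and Geoffroy \cite{icones}, who credit it to earlier work of Geoffroy. Their model also interprets recursion, which we do not treat. The new part of Theorem~\ref{th:model} is full abstraction.

Probabilistic coherence spaces are fully abstract for probabilistic PCF \cite{ept} and for probabilistic call-by-push-value \cite{cbpv}. Those languages are discrete and allow divergence, which makes the functionals that separate the terms \eqref{eq:example} definable. Kammar, Katsumata and Saville \cite{kks} use logical relations to construct fully abstract models of monadic calculi, including models over quasi-Borel spaces. Barthe, Crubill\'e, Dal Lago and Gavazzo \cite{feller} show that bisimilarity coincides with contextual equivalence in a stochastic $\lambda$-calculus with continuous primitives. Their work identifies Feller continuity as a hypothesis for full abstraction, in an operational setting.

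\subsubsection*{Linear $\lambda$-Calculi}

Theorem~\ref{th:complete} is a typed separation theorem, in the tradition of Statman \cite{statman}, of Do\v{s}en and Petri\'c \cite{dosen} and, for linear terms, of Matsuoka \cite{matsuoka}. Those results concern pure calculi. Here the first-order constants satisfy arbitrary equations and may discard their arguments. The graph of a presentation is a form of Lamarche's essential nets \cite{lamarche}.

Presheaves over a first-order category were used for quantum computation by Malherbe, Scott and Selinger \cite{mss}, and by Tsukada and Asada \cite{qfpc}, who prove full abstraction. Lemma~\ref{lem:finite} follows Selinger and Valiron \cite{sv} in spanning finite-dimensional types by definable elements. Our version has to work without a divergent program.

\appendix

\section{Proofs}\label{app:proofs}

\subsection*{Lemmas~\ref{lem:adequacy} and~\ref{lem:exists}}

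Consider the intuitionistic sequent calculus for $\otimes$ and $\lto$, with exchange and cut. For each $k:\sigma_1\times\dots\times\sigma_n\to\tau$ take an axiom
\[
 \M\sigma_1,\dots,\M\sigma_n\vdash\M\tau,
\]
interpreted by $\hat k$. Every term translates into a derivation with the same denotation in all models. Identities at compound types are expanded, and $k\sa{t_1,\dots,t_n}$ becomes $n$ cuts against an axiom.

The usual cut elimination procedure preserves denotations in every SMCC \cite{mellies}. The only additional case is a cut between two axioms, which \eqref{eq:hat} replaces by one axiom. So every term has a cut-free derivation with the same denotation in all models.

\begin{proof}[of Lemma~\ref{lem:adequacy}]
A cut-free derivation of $\vdash\M\sigma$ is an axiom, given by a state $p$. Thus $\sem t=\hat p$ in every model, and the state model shows that $p=\val(t)$. In a faithful model the map $p\mapsto\hat p=\M p\circ\epsilon$ is injective. The second assertion follows from $\sem{c\{t/x\}}=\sem c\circ\sem t$. \qed
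\end{proof}

\begin{proof}[of Lemma~\ref{lem:exists}]
Take a cut-free derivation of $\vdash T$, counting formulas on the left of a sequent as negative. Each leaf of $T$ comes from exactly one axiom, and each axiom has exactly one positive leaf $i$. Let $S_i$ be the set of negative leaves of that axiom. Let $k_i$ be its morphism, with the arguments reordered if necessary.

Throughout the derivation, replace each negative leaf $j$ by $\alpha_j$ and each positive leaf $i$ by $\bigotimes_{j\in S_i}\alpha_j$. Replace each axiom by the pure derivation that tensors its hypotheses. The result is a pure term $n:W$. The interpretation of each logical rule is natural in its formulas, and dinatural in the case of evaluation. Induction on the derivation therefore gives $\sem t=T[k]\circ\sem n$.

Acyclicity is also proved by induction on the derivation. It holds for axioms. Exchange, the left rule for $\otimes$ and the right rule for $\lto$ do not change the graph. The right rule for $\otimes$ takes a disjoint union. The remaining rule is
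\[
 \frac{\Gamma\vdash U\qquad\Delta,V\vdash B}{\Gamma,\Delta,U\lto V\vdash B}.
\]
It takes a disjoint union and adds edges only from the first graph to the second, so it creates no cycle. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:plan}}

\begin{proof}
For a negative subformula $B$, let $E(B)$ be the set of leaves $s(j)$ that lie outside $B$, where $j$ ranges over the heads of $B$ at which $s$ is defined. We construct two kinds of terms by simultaneous induction. They do not depend on $v$, and their stated properties hold for every $v$ that obeys the plan.
\begin{itemize}
\item For positive $A$, a term $x:A\vdash o_A(x):\bigotimes_{i\in H(A)}\M\sigma_i$ that sends every element of $v[A]$ to $(v(i))_{i\in H(A)}$.
\item For negative $B$, a term $g_B:B$ with free variables $y_i:\M\sigma_i$, for $i\in E(B)$, whose value lies in $v[B]$ when each $y_i$ has the value $v(i)$.
\end{itemize}

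At a positive leaf, take $o_A(x)=x$. At a positive tensor, take
\[
 o_{A\otimes A'}(x)=\letin{a\otimes a'}{x}{o_A(a)\otimes o_{A'}(a')}.
\]
At a positive arrow $B\lto A$, no leaf of $B$ is a head of a subformula strictly containing $B$. So $E(B)=\emptyset$, and we take $o_{B\lto A}(x)=o_A(x\,g_B)$.

At a negative leaf $j$, take $p_j\sa{}$ or $h_j\sa{y_{s(j)}}$, as the plan prescribes. At a negative tensor $B\otimes B'$, take $g_B\otimes g_{B'}$. This is well typed: $s$ is injective and no call joins the two sides of a tensor, so $E(B\otimes B')$ is the disjoint union of $E(B)$ and $E(B')$.

At a negative arrow $A\lto B$, every call from $A$ into $B$ starts at a head of $A$. So $E(A\lto B)=E(B)\setminus H(A)$, and we take
\[
 g_{A\lto B}=\lambda x.\ \letin{\textstyle\bigotimes_{i\in H(A)}y_i}{o_A(x)}{g_B},
\]
dropping those bound variables $y_i$ that do not occur in $g_B$.

In each case the required property follows directly from the definition of $v[-]$ and the induction hypothesis. To obtain $c$, apply $o_T$ and drop all components except the chosen head. \qed
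\end{proof}

\subsection*{Lemma~\ref{lem:finite}}

\begin{proof}
Write $V_T$ for $V_{\sem T}$, and $V_T^0$ for the kernel of its mass functional. All terms in this proof use only finite spaces. A \emph{definable difference} is a vector $e(1)-e(0)$, where $x:\M2\vdash e:T$. We prove the following by induction on $T$.
\begin{enumerate}
\item[(a)] $V_T$ is finite-dimensional, and the definable tests span its dual.
\item[(b)] The definable differences span $V_T^0$.
\item[(c)] There is a closed term of type $T$.
\end{enumerate}
By (b) and (c), the definable points span $V_T$.

\emph{Leaves.} Use indicator functions, differences of Dirac measures, and a Dirac measure.

\emph{Tensors.} The map $(a,b)\mapsto a\otimes b$ on points is a morphism in each variable. It therefore induces a linear map $V_A\otimes V_B\to V_{A\otimes B}$. Its image $E$ is finite-dimensional. As a subspace of $\R^{\mathrm{Tests}(A\otimes B)}$, it is thus the common kernel of the finite linear combinations of tests that vanish on it.

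Every point of $\sem{A\otimes B}$ has the form $(a\otimes b)\cdot p$ for families $a,b$ and a state $p$. By \eqref{eq:integral}, a test $\chi$ takes the value $\int\chi(a(x)\otimes b(y))\,p(dx,dy)$ on it. Hence every point lies in $E$, and the map is surjective.

For definable tests $\varphi$ and $\psi$, the test $\letin{x\otimes y}{z}{\mathsf{and}\sa{\varphi(x),\psi(y)}}$ pulls back to $\varphi\otimes\psi$. These functionals span the dual of $V_A\otimes V_B$. So the map is an isomorphism, and (a) holds.

The space $V^0_{A\otimes B}=V_A^0\otimes V_B+V_A\otimes V_B^0$ is spanned by the differences of the terms $e\otimes b$ and $a\otimes e$, where $a$ and $b$ are closed. This gives (b), and $a\otimes b$ gives (c).

\emph{Arrows.} Evaluation at a point is a morphism, so sending a point of $\sem{A\lto B}$ to its operator extends to a linear map $V_{A\lto B}\to\mathrm{Hom}(V_A,V_B)$. This map is injective. Indeed, by convexity every vector has the form $\lambda f-\lambda'f'$, with points $f,f'$ and $\lambda,\lambda'\ge0$. If its operator is zero, comparing masses gives $\lambda=\lambda'$. Then either $\lambda=0$ or $f=f'$.

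The tests $f\mapsto\psi(f\,a)$, with $a$ and $\psi$ definable, span the dual of $\mathrm{Hom}(V_A,V_B)$. This gives (a).

The subspace $V^0_{A\lto B}$ is mapped into $\mathrm{Hom}(V_A,V_B^0)$. Given a definable test $\varphi$ of $A$ and a term $x:\M2\vdash e:B$, consider
\[
 x:\M2\vdash\lambda a.\,e\big(\mathsf{and}\sa{x,\varphi(a)}\big):A\lto B .
\]
Its difference is the operator $a\mapsto\varphi(a)\,(e(1)-e(0))$. By the induction hypothesis, such operators span $\mathrm{Hom}(V_A,V_B^0)$. This gives (b).

Finally, $V_A\ne0$, so $A$ has a definable test $\varphi$. For a closed term $b:B$, the term $\lambda a.\,(\del\sa{\varphi(a)};b)$ gives (c). \qed
\end{proof}

\end{document}
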